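\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof. \ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bM}{{\bm M}}
\newcommand{\bN}{{\bm N}}
\newcommand{\bX}{{\bm X}}
\newcommand{\T}{^{\rm T}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}

\begin{document}
\title{\bf A Classification of Greene Type Identities for Codes with the Rank Metric}
\author{Claude}
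\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the enumerators of $g$-tuples of codewords which are determined by the $(q,m)$-polymatroid of a linear code of $n\times m$ matrices. For all $q$, all $m\geq 4g+6$ and all $n<2m$, they are exactly the enumerators which satisfy a Greene type identity of degree at most $g$. The bound on $m$ is optimal up to a constant factor. As an application, we prove for $m\geq n+8g+2$ that the enumerators determined by the rank generating function are exactly the polynomials of weighted degree at most $g$ in the higher rank distributions.
\end{abstract}

\section{Introduction}

Let $C$ be a $k$-dimensional subspace of $\F_q^n$. For $X\subseteq\{1,\ldots,n\}$, let $\rho(X)$ be the dimension of the projection of $C$ onto the coordinates in $X$. This function is increasing, submodular and bounded by $|X|$, so it defines a matroid $M_C$, with rank generating function
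$$
R(M_C;x,y):=\sum_X x^{k-\rho(X)}y^{|X|-\rho(X)}.
$$
Greene (\cite{greene}) found that the Hamming weight enumerator of $C$ equals
$$
y^{n-k}(x-y)^kR\Bigl(M_C;\frac{qy}{x-y},\frac{x-y}{y}\Bigr).
$$
Barg (\cite{barg}) extended this identity to higher weight enumerators, and Britz (\cite{britz}) showed that these together are equivalent to the rank generating function. Matroid polynomials which involve $g$ subsets at a time appear in \cite{moss}. On the other hand, some parameters of a code, such as the covering radius (\cite{br}), cannot be read from its matroid.

A Delsarte rank-metric code (\cite{delsarte}) is a subspace $\cC$ of $\Mat(n\times m,\F_q)$. For a subspace $J$ of $E:=\F_q^n$, let $\cC(J)$ consist of the codewords $M$ whose column space $\col(M)$ lies in $J$. The function $\rho(J):=\dim\cC-\dim\cC(J^\perp)$ defines the $(q,m)$-polymatroid $P_\cC=(E,\rho)$ (\cite{shiromoto}; see also \cite{gjlr,jp}). Shiromoto introduced its rank generating function
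$$
R_{P_\cC}(X_1,X_2,X_3,X_4):=\sum_{J\leq E}X_1^{\rho(E)-\rho(J)}X_2^{m\dim J-\rho(J)}\prod_{i=0}^{\dim J-1}(X_3-q^iX_4)
$$
and proved in \cite{shiromoto} the Greene type identity
\begin{equation}\label{eq:shiromoto}
\sum_{M\in\cC}x^{n-\rank M}y^{\rank M}=y^{n-\dim\cC/m}R_{P_\cC}(qy^{1/m},y^{-1/m},x,y).
\end{equation}

The strongest extensions of (\ref{eq:shiromoto}) that we know are due to Gluesing-Luerssen and Jany (\cite{gj}) for $\F_{q^m}$-linear codes, and to Imamura, Kawabuchi and Shiromoto (\cite{iks}) for Delsarte codes. They show that the polymatroid is equivalent to the higher support distributions, and that the rank generating function is equivalent to the higher rank weight enumerators. These theorems treat particular enumerators, and do not say which others admit such an identity.

In this paper we consider all enumerators
$$
W_f(\cC):=\sum_{M_1,\ldots,M_g\in\cC}f(M_1,\ldots,M_g),
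$$
where $f$ is an arbitrary function and $q,n,m$ are fixed. Our results are the following.
\begin{enumerate}
\item[(1)] Let $m\geq4g+6$ and $n<2m$. Then $W_f(\cC)$ is determined by $P_\cC$ if and only if it is a polynomial of degree at most $g$ in the numbers $q^{\rho(E)-\rho(J)}$ (Theorem \ref{thm:main}). The condition on $n$ is not needed if $\gcd(m,q-1)$ has no prime factor $\leq g$, for instance if $q=2$.
\item[(2)] Let $m\geq n+8g+2$. Then $W_f(\cC)$ is determined by $R_{P_\cC}$ if and only if it is a polynomial of weighted degree at most $g$ in the higher rank distributions (Theorem \ref{thm:whitney}).
\item[(3)] For every $q$ and all large $m$, both conclusions fail for $n=15$ and $g=15m$ (Proposition \ref{prop:sharp}).
\end{enumerate}
The identity (\ref{eq:shiromoto}) is a member of degree one of the family in (1). Producing this family is easy, and the work lies in showing that there is nothing else. For this we combine a gluing construction for codes with the method of almost orthogonal subgroups, which was developed for Kazhdan's property (T) by Dymara and Januszkiewicz (\cite{dj}) and by Ershov and Jaikin-Zapirain (\cite{ej}).

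Section 2 develops these tools and ends with the proof of (1). In Section 3 we prove (2) and (3), and state the cases which remain open. Our terminology for codes and polymatroids is that of \cite{shiromoto}.

\section{$(q,m)$-Polymatroids and Joint Enumerators}

Set $\F:=\F_q$ and $\cM_m:=\Mat(n\times m,\F)$, with the trace product $\langle M,N\rangle:={\rm Tr}(MN\T)$. Fix a nontrivial additive character $\psi$ of $\F$. Standard basis vectors are denoted by $e_i$. For a code $\cC\leq\cM_m$ and $J\leq E$, set
$$
B_\cC(J):=|\cC(J)|=q^{\rho(E)-\rho(J^\perp)}.
$$
Thus $P_\cC=P_{\cC'}$ if and only if $B_\cC=B_{\cC'}$.

\begin{defi}
{\rm
A {\em weight of genus} $g\geq1$ is a function $f:\cM_m^g\to{\mathbb C}$. It is a {\em support weight} if it has the form $F(\col(M_1),\ldots,\col(M_g))$. The enumerator $W_f$ is {\em determined by the polymatroid} if $W_f(\cC)=W_f(\cC')$ for all codes $\cC,\cC'\leq\cM_m$ with $P_\cC=P_{\cC'}$. Being {\em determined by the rank generating function} is defined in the same way.
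}
\end{defi}

Enumerators with polynomial values are covered by treating each coefficient separately. The M\"obius inversion used in \cite{shiromoto} gives the following Greene type identity of genus $g$.

\begin{prop}\label{prop:greene}
For the support weight $f$ given by $F$, and every code $\cC\leq\cM_m$,
\begin{equation}\label{eq:greene}
W_f(\cC)=\sum_{J_1,\ldots,J_g\leq E}c(J_1,\ldots,J_g)\prod_{i=1}^gq^{\rho(E)-\rho(J_i^\perp)},
\end{equation}
where, with $d_i:=\dim K_i-\dim J_i$,
$$
c(J_1,\ldots,J_g)=\sum_{K_1\supseteq J_1,\ldots,K_g\supseteq J_g}F(K_1,\ldots,K_g)\prod_{i=1}^g(-1)^{d_i}q^{\binom{d_i}{2}}.
$$
Every function $c$ arises from some $F$.
\end{prop}
\pf
The number of codewords with column space $K_i$ is $\sum_{J_i\subseteq K_i}(-1)^{d_i}q^{\binom{d_i}{2}}B_\cC(J_i)$. Multiplying over $i$ and summing against $F$ gives (\ref{eq:greene}). Given $c$, let $F(K_1,\ldots,K_g)$ be the sum of $c(J_1,\ldots,J_g)$ over all $J_i\supseteq K_i$.
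\qed

For $g=1$ and $F(K)=x^{n-\dim K}y^{\dim K}$, the $q$-binomial theorem turns (\ref{eq:greene}) into (\ref{eq:shiromoto}). Since $B_\cC(0)=1$, the right-hand sides of (\ref{eq:greene}) are precisely the polynomials of degree at most $g$ in the numbers $B_\cC(J)$, $J\neq0$.

For the converse we need many codes with the same polymatroid. Write $m=b+s$, and take tuples $\bM\in\cM_b^h$ and $\bN\in\cM_s^h$. For $x\in\F^h$, put $\bM x:=\sum_ix_iM_i$. Let $\beta$ be a bilinear form on $\F^h$. We also regard $\beta$ as a linear form on $h\times h$ matrices, by $\beta(xy\T)=\beta(x,y)$. Define the {\em glued code}
$$
\cC_\beta:=\{[\bM x\,|\,M']\: :\: x\in\F^h,\ M'\in\cM_s,\ \langle M',\bN y\rangle=\beta(x,y)\mbox{ for all }y\in\F^h\}.
$$
For $J\leq E$, set
$$
D_J:=\{x\: :\:\col(\bM x)\subseteq J\},\qquad T_J:=\{y\: :\:\col(\bN y)\subseteq J^\perp\},
$$
and let $r_J(\beta)$ be the rank of $\beta$ on $D_J\times T_J$. Let $\kappa_\beta$ be the number of $x$ with $\bM x=0$ and $\beta(x,\cdot)=0$.

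\begin{lem}\label{lem:glue}
For all $J\leq E$,
$$
q^h\kappa_\beta B_{\cC_\beta}(J)=q^{s\dim J+\dim D_J+\dim T_J-r_J(\beta)}.
$$
In particular, for fixed $\bM$ and $\bN$, the ranks $r_J(\beta)$ determine $\kappa_\beta$ and $P_{\cC_\beta}$.
\end{lem}
\pf
Each codeword comes from $\kappa_\beta$ pairs $(x,M')$. Hence, for any function $\varphi$ on $\cM_m$,
\begin{equation}\label{eq:charsum}
q^h\kappa_\beta\sum_{X\in\cC_\beta}\varphi(X)=\sum_{x,y,M'}\varphi([\bM x\,|\,M'])\,\psi(\langle M',\bN y\rangle-\beta(x,y)).
\end{equation}
Let $\varphi$ be the indicator of $\col(X)\subseteq J$. After summation over $M'$, the right-hand side becomes $q^{s\dim J}\sum_{x\in D_J,\,y\in T_J}\psi(-\beta(x,y))$, which has the stated value. The case $J=0$ gives $\kappa_\beta$.
\qed

For the rest of this section, let $h=g$ and $\Lambda:=\Mat(g\times g,\F)$. For a $g$-tuple $\bM$ and $a\in\Lambda$, put $\bM a:=(\bM ae_1,\ldots,\bM ae_g)$. A weight is $\GL_g$-{\em invariant} if $f(\bX a)=f(\bX)$ for all invertible $a$. The Fourier transform of $f$ in the last $s$ columns is
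$$
\tilde f(\bM,\bN):=\sum_{\bM'\in\cM_s^g}f([M_1|M_1'],\ldots,[M_g|M_g'])\,\psi\Bigl(\sum_i\langle M_i',N_i\rangle\Bigr).
$$
Define
$$
L(\bM,\bN):=\Bigl\{a\in\Lambda\: :\:\sum_{i,k}a_{ik}M_i\T N_k=0\Bigr\},
$$
and let $Z(\bM,\bN)$ be the span of the rank one matrices in $L(\bM,\bN)$. Note that $xy\T\in L(\bM,\bN)$ if and only if $(\bM x)\T\bN y=0$.

We call a subalgebra $\cA$ of $\Lambda$ {\em standard} if it contains all diagonal matrices. It is then spanned by the $e_ie_j\T$ with $i\preceq j$, for some preorder $\preceq$ on $\{1,\ldots,g\}$. The equivalence classes of this preorder are called the {\em classes} of $\cA$. The radical $\rad\cA$ is spanned by the $e_ie_j\T\in\cA$ for which $i$ and $j$ lie in different classes.

\begin{lem}\label{lem:fourier}
Let $f$ be $\GL_g$-invariant, and let $W_f$ be determined by the polymatroid. Fix $(\bM,\bN)$ and put $Z:=Z(\bM,\bN)$.
\begin{enumerate}
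\item[{\rm (1)}] If $\tilde f(\bM,\bN)\neq0$, then $Z$ contains the identity matrix $I$.
\item[{\rm (2)}] Suppose that $Z$ is a standard algebra, and that $a$ is an invertible diagonal matrix which is constant on each class. Then
$$
\sum_{\xi\in a+\rad Z}\tilde f(\bM\xi,\bN)=\sum_{\xi\in I+\rad Z}\tilde f(\bM\xi,\bN).
$$
\end{enumerate}
\end{lem}
\pf
By Lemma \ref{lem:glue}, $\Phi(\beta):=(q^g\kappa_\beta)^gW_f(\cC_\beta)$ depends only on the ranks $r_J(\beta)$. Applying (\ref{eq:charsum}) to each of the $g$ arguments of $f$, we obtain
$$
\Phi(\beta)=\sum_{\xi\in\Lambda}\phi(\xi)\psi(-\beta(\xi)),\qquad
\phi(\xi):=\sum_{\substack{u,v\in\Lambda\\ uv\T=\xi}}\tilde f(\bM u,\bN v).
$$
If $v$ is invertible, then $\GL_g$-invariance gives $\tilde f(\bM u,\bN v)=\tilde f(\bM uv\T,\bN)$. Hence
\begin{equation}\label{eq:phi}
\phi(\xi)=|\GL_g(\F)|\,\tilde f(\bM\xi,\bN)\qquad\mbox{for invertible }\xi.
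\end{equation}

(1) If $x\in D_J$ and $y\in T_J$, then $xy\T\in Z$. So $\Phi(\beta)$ depends only on the restriction of $\beta$ to $Z$, and $\phi$ vanishes outside $Z$. Now use (\ref{eq:phi}) with $\xi=I$.

(2) Let $\beta$ vanish on $\rad Z$, and put $\beta^a(\xi):=\beta(a\xi)$. Fix $J$. If $x_i\neq0$ for some $x\in D_J$ and $y_j\neq0$ for some $y\in T_J$, then $i\preceq j$. Therefore at most one class meets the coordinate supports of both $D_J$ and $T_J$. It follows that there is one scalar $\alpha\neq0$ with $axy\T\equiv\alpha xy\T$ modulo $\rad Z$ for all $x\in D_J$ and $y\in T_J$. Thus $r_J(\beta^a)=r_J(\beta)$ for all $J$, and so $\Phi(\beta)=\Phi(\beta^a)$.

Multiply this equation by $\psi(\beta(a))$ and average over all $\beta$ which vanish on $\rad Z$. We find that $\phi$ has the same sum over $a+\rad Z$ as over $I+\rad Z$. Both cosets consist of invertible matrices, so (\ref{eq:phi}) applies.
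\qed

We next turn information on $\tilde f$ into invariance properties of $f$. Write $\bX\in\cM_m^g$ as a row $(v_1,\ldots,v_m)$, where $v_j$ is the $n\times g$ matrix formed by the $j$-th columns of $X_1,\ldots,X_g$. The group $\GL_m(\Lambda)=\GL_{gm}(\F)$ acts on these rows from the right. It acts unitarily on weights by $(\gamma f)(\bX):=f(\bX\gamma)$.

For $j\neq l$ and $a\in\Lambda$, let $t_{jl}(a)$ be the element which adds $v_ja$ to $v_l$. For distinct $j,k,l$ we have the commutator relation
\begin{equation}\label{eq:comm}
[t_{jk}(a),t_{kl}(a')]=t_{jl}(aa').
\end{equation}
For disjoint sets $S,S'\subseteq\{1,\ldots,m\}$ and a subspace $L\leq\Lambda$, let $U_{S,S'}(L)$ be the abelian group generated by the $t_{jl}(a)$ with $j\in S$, $l\in S'$ and $a\in L$. Its elements are the $1+Y$, where $Y$ is an $S\times S'$ matrix over $L$.

The following lemma is a version of the estimate in \cite{ej} for nilpotent groups of class two, combined with an inequality for two projections from \cite{fnw}. We include the proof.

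\begin{lem}\label{lem:angle}
Let $S,S',S''$ be disjoint, let $L,L'\leq\Lambda$, and put $\varepsilon:=q^{-|S'|/2}$. Let $\pi$ and $\pi'$ be the orthogonal projections onto the weights fixed by $U:=U_{S,S'}(L)$ and by $U':=U_{S',S''}(L')$, respectively. Put $Q:=1-\pi$ and $Q':=1-\pi'$. Then
$$
\|Q'\pi\pi'\|\leq\varepsilon,\qquad\|Q\pi'\pi\|\leq\varepsilon,\qquad QQ'+Q'Q\geq-\varepsilon(Q+Q').
$$
\end{lem}
\pf
The group $U_{S,S''}(\Lambda)$ commutes with $U$ and $U'$, so we may work in one of its eigenspaces, with character $\theta$. There $(1+Y)(1+Y')=\theta(YY')(1+Y')(1+Y)$. Let $U_0$ consist of those $1+Y'\in U'$ for which $\theta(YY')=1$ for all $1+Y\in U$. Then $\pi(1+Y')\pi$ equals $(1+Y')\pi$ if $1+Y'\in U_0$, and is zero otherwise. Since $U_0$ commutes with $\pi$ on this eigenspace, $\pi\pi'\pi$ is $[U':U_0]^{-1}$ times a projection. Membership in $U_0$ is the same $\F$-linear condition on each of the $|S'|$ rows of $Y'$. Hence the index is $1$ or at least $q^{|S'|}$, and every eigenvalue of $\pi\pi'\pi$ is $1$ or at most $\varepsilon^2$.

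By Jordan's description of two orthogonal projections, the space is an orthogonal sum of common eigenlines and of invariant planes, on each of which $\pi$ and $\pi'$ project onto two lines at an angle with cosine $c\in(0,1)$. The claims are clear on the eigenlines. On a plane, $c^2$ is an eigenvalue of $\pi\pi'\pi$, so $\|\pi\pi'\|=\|\pi'\pi\|=c\leq\varepsilon$. Moreover $Q+Q'$ has eigenvalues $1\pm c$ there. Thus $(Q+Q')^2\geq(1-\varepsilon)(Q+Q')$, which is the last inequality.
\qed

Call a subalgebra $\cA$ of $\Lambda$ {\em admissible} if it is generated by $I$ and some matrices of rank one. It is then spanned by $I$ and its matrices of rank one. Let $\EL(\cA)$ be the group generated by all $t_{jl}(a)$ with $a\in\cA$, and let $\cV_\cA$ be the space of weights fixed by it. Let $\cN_\cA$ be the orthogonal complement in $\cV_\cA$ of the sum of the $\cV_\cB$ with $\cB\supsetneq\cA$ admissible. Downward induction on $\cA$ shows that $\cV_\cA=\sum_{\cB\supseteq\cA}\cN_\cB$. These spaces do not depend on $b$ and $s$.

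A pair $(\bM,\bN)$ has {\em type} $\cA$ if $L(\bM,\bN)$ and $\cA$ contain the same matrices of rank one. The next proposition is the key step.

\begin{prop}\label{prop:separate}
Let $m=b+s\geq4g+6$ with $b,s\geq2g+2$.
\begin{enumerate}
\item[{\rm (1)}] If $0\neq f\in\cN_\cA$, then $\tilde f$ is nonzero at some pair of type $\cA$.
\item[{\rm (2)}] Let $f=\sum_\cB f_\cB$ with $f_\cB\in\cN_\cB$, and let $\cA$ be minimal with $f_\cA\neq0$. Then $\tilde f=\tilde f_\cA$ at all pairs of type $\cA$.
\end{enumerate}
In particular, the sum $\cV_{\F I}=\sum_\cA\cN_\cA$ is direct.
\end{prop}
\pf
Let $S$ index the first $b$ columns and $S'$ the last $s$ columns. For $j\in S$ and $l\in S'$, applying $t_{jl}(a)$ to $f$ multiplies $\tilde f(\bM,\bN)$ by $\psi(-z)$, where $z$ is the $(j,l)$ entry of $\sum a_{ik}M_i\T N_k$. This gives the following rule.
\begin{itemize}
\item[($*$)] Projecting $f$ onto the weights fixed by $U_{S,S'}(L)$ multiplies $\tilde f$ by the indicator of the condition $L\subseteq L(\bM,\bN)$.
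\end{itemize}
If $\tilde f_\cB$ is nonzero at a pair of type $\cA$, then $\cB\subseteq L(\bM,\bN)$ by ($*$), and hence $\cB\subseteq\cA$. This proves (2).

For (1), choose $S_1\subseteq S$ and $S_2\subseteq S'$ of size $2g+2$. Let $S_3$ consist of the remaining indices, so that $|S_3|\geq2$. Fix $\eta\in\Lambda\setminus\cA$ of rank one, and let $\cB$ be the algebra generated by $\cA$ and $\eta$. Consider
$$
U_1:=U_{S_1,S_2}(\cA+\F\eta),\qquad U_2:=U_{S_2,S_3}(\cA),\qquad U_3:=U_{S_3,S_1}(\cA).
$$
We claim that the group $G$ which they generate is $\EL(\cB)$. Applying (\ref{eq:comm}) along the cycle $S_1\to S_2\to S_3\to S_1$ shows that $G$ contains every $t_{jl}(I)$. By (\ref{eq:comm}) again, the set $\{a:t_{jl}(a)\in G\}$ is independent of $(j,l)$ and is a ring. It contains $\cA+\F\eta$, and the claim follows.

Let $\pi_i$ be the projection onto the weights fixed by $U_i$, and put $Q_i:=1-\pi_i$ and $H:=Q_1+Q_2+Q_3$. Then $\ker H=\cV_\cB$. Put $\varepsilon:=q^{-g-1}\leq1/4$. Lemma \ref{lem:angle} gives
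$$
H^2\geq H-\varepsilon(Q_1+Q_2)-\varepsilon(Q_1+Q_3)-\tfrac12(Q_2+Q_3)\geq(\tfrac12-\varepsilon)H.
$$
So the nonzero eigenvalues of $H$ are at least $\frac12-\varepsilon$. Since $f$ is orthogonal to $\cV_\cB$, so is $\pi_1f$. Using $\pi_2f=\pi_3f=f$ and Lemma \ref{lem:angle} once more, we have
$$
(\tfrac12-\varepsilon)\|\pi_1f\|^2\leq\|Q_2\pi_1\pi_2f\|^2+\|Q_3\pi_1\pi_3f\|^2\leq2\varepsilon^2\|f\|^2.
$$
As $\varepsilon\leq q^{-g}/2$, it follows that
$$
\|\pi_1f\|^2\leq\frac{\|f\|^2}{q^g(q^g-1)}.
$$

By ($*$), $\tilde f$ is supported on pairs with $\cA\subseteq L(\bM,\bN)$. Also $U_1$ is a subgroup of $U_{S,S'}(\cA+\F\eta)$. Hence, by ($*$) and Parseval's identity, the pairs with $\eta\in L(\bM,\bN)$ carry a fraction at most $1/(q^g(q^g-1))$ of $\|\tilde f\|^2$. Up to scalars there are at most $(q^g-1)^2$ choices of $\eta$, so these fractions add up to less than $1$. Therefore $\tilde f$ is nonzero at a pair for which $L(\bM,\bN)$ contains no such $\eta$. This pair has type $\cA$.
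\qed

\begin{lem}\label{lem:characters}
Let $\cA$ be standard and $m\geq2$. Then $\cN_\cA=\bigoplus_\chi\cN_{\cA,\chi}$, where $\chi=(\chi_\Omega)$ assigns a character of $\F^\times$ to each class $\Omega$, and the following hold.
\begin{enumerate}
\item[{\rm (1)}] For $a_1,\ldots,a_m\in\cA^\times$, the element ${\rm diag}(a_1,\ldots,a_m)$ acts on $\cN_{\cA,\chi}$ by the scalar $\chi(a_1\cdots a_m)$. Here $\chi(a):=\prod_\Omega\chi_\Omega(\det a_\Omega)$, and $a_\Omega$ is the diagonal block of $a$ at $\Omega$.
\item[{\rm (2)}] $\cN_{\cA,1}$ is the subspace fixed by $\GL_m(\cA)$, and it consists of support weights.
\item[{\rm (3)}] If $\cN_{\cA,\chi}\neq0$ and $\chi_\Omega\neq1$, then $n\geq|\Omega|m$.
\end{enumerate}
\end{lem}
\pf
After a reordering of coordinates, $\GL_m(\cA)$ is a group of block triangular matrices over $\F$, with one diagonal block of size $|\Omega|m$ for each class. Each elementary transvection in it has the form $t_{jl}(ce_ie_k\T)$, or $[t_{jl}(ce_ie_k\T),t_{lj}(e_ke_k\T)]$ with $i\neq k$. By Gaussian elimination, $\EL(\cA)$ is therefore the kernel of the map $\GL_m(\cA)\to\prod_\Omega\F^\times$ given by the block determinants.

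The same applies to every $\cB\supseteq\cA$, so $\GL_m(\cA)$ normalizes $\EL(\cB)$ and preserves $\cV_\cB$. Hence it acts on $\cN_\cA$ through $\prod_\Omega\F^\times$. Let the $\cN_{\cA,\chi}$ be the eigenspaces. Then (1) is clear.

The group $\GL_m(\cA)$ contains the maps $(X_i)\mapsto(X_iA_i)$ with arbitrary $A_i\in\GL_m(\F)$. Their orbits are classified by the column spaces of the $X_i$, which gives (2).

The group $\GL_m(\cA)$ also contains all invertible column operations on the $n\times|\Omega|m$ matrix formed by the $X_i$ with $i\in\Omega$. If $n<|\Omega|m$, this matrix has a nonzero kernel, and so it is fixed by operations of every nonzero determinant. If moreover $\chi_\Omega\neq1$, then every weight in $\cN_{\cA,\chi}$ vanishes at every $\bX$. This gives (3).
\qed

We can now prove the main theorem. Its arithmetic hypothesis is automatic when $n<2m$, and when $\gcd(m,q-1)=1$.

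\begin{thm}\label{thm:main}
Let $m\geq4g+6$, and assume that no prime $\ell\leq\min\{g,n/m\}$ divides both $m$ and $q-1$. For a weight $f$ of genus $g$ on $\cM_m$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $W_f$ is determined by the polymatroid.
\item[{\rm (2)}] $W_f=W_{f'}$ for some support weight $f'$ of genus $g$.
\item[{\rm (3)}] There is a function $c$ such that the Greene type identity {\rm (\ref{eq:greene})} holds for all codes $\cC\leq\cM_m$.
\end{enumerate}
\end{thm}
\pf
By Proposition \ref{prop:greene}, (2) and (3) are equivalent and imply (1). Assume (1). The codes $\cC$ and $\cC A$ have the same polymatroid for $A\in\GL_m(\F)$, and $\GL_g(\F)$ permutes $\cC^g$. Averaging $f$ over these two commuting groups does not change $W_f$. So we may assume that $f$ is $\GL_g$-invariant and lies in $\cV_{\F I}$. Write $f=\sum_\cA f_\cA$ with $f_\cA\in\cN_\cA$. This decomposition is unique, and therefore each $a\in\GL_g(\F)$ carries $f_\cA$ to $f_{a\cA a^{-1}}$.

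{\em Step 1: if $f_\cA\neq0$, then $\cA$ is conjugate to a standard algebra.} It suffices to treat a minimal such $\cA$. By Proposition \ref{prop:separate} with $b=2g+2$, the transform $\tilde f$ is nonzero at a pair of type $\cA$. Lemma \ref{lem:fourier}(1) then shows that $\cA$ is spanned by matrices of rank one.

Write $I$ as a sum of orthogonal primitive idempotents $p_i$ of $\cA$. Each $p_i\cA p_i$ is a local algebra spanned by matrices of rank at most one. Its nonunits form a proper subspace, so one of these matrices is a unit of $p_i\cA p_i$. Hence every $p_i$ has rank one, and the $p_i$ span a conjugate of the algebra of diagonal matrices.

{\em Step 2: removing the support weights.} Let $f^0$ be the sum over $\cA$ of the averages of $f_\cA$ under $\GL_m(\cA)$. It is $\GL_g$-invariant. By Step 1 and Lemma \ref{lem:characters}(2), each summand becomes a support weight after a substitution $\bX\mapsto\bX a$ with $a\in\GL_g(\F)$. Such a substitution does not change the enumerator, so $f^0$ satisfies (2). Replacing $f$ by $f-f^0$, we may assume that all these averages vanish. It remains to prove that $f=0$.

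{\em Step 3: excluding nontrivial characters.} Suppose that $f\neq0$, and take $\cA$ minimal with $f_\cA\neq0$. By $\GL_g$-invariance we may take $\cA$ standard. Write $f_\cA=\sum_{\chi\neq1}f_\chi$ as in Lemma \ref{lem:characters}.

Let $b$ be $2g+2$ or $2g+3$, and let $(\bM,\bN)$ have type $\cA$, so that $Z(\bM,\bN)=\cA$. For $\xi\in\cA^\times$, the pair $(\bM\xi,\bN)$ also has type $\cA$, because $L(\bM\xi,\bN)=\xi^{-1}L(\bM,\bN)$. Proposition \ref{prop:separate}(2) and Lemma \ref{lem:characters}(1) give
$$
\tilde f(\bM\xi,\bN)=\sum_\chi\chi(\xi)^b\tilde f_\chi(\bM,\bN).
$$
Let $a$ be invertible, diagonal and constant on each class. Each $\chi$ is constant on $a+\rad\cA$ and on $I+\rad\cA$. So Lemma \ref{lem:fourier}(2) says that the transform of $\sum_\chi(\chi(a)^b-1)f_\chi\in\cN_\cA$ vanishes at all pairs of type $\cA$. By Proposition \ref{prop:separate}(1), this weight is zero.

Fix $\chi$ with $f_\chi\neq0$, and a class $\Omega$ with $\chi_\Omega\neq1$. We have shown that $\chi(a)^b=1$ for two consecutive values of $b$. Thus $\chi(a)=1$ for all $a$ as above, and so $\chi_\Omega^{|\Omega|}=1$. Next, ${\rm diag}(\xi,\ldots,\xi)$ fixes $f_\cA$ for every $\xi\in\cA^\times$, so $\chi_\Omega^m=1$. Finally, $|\Omega|\leq n/m$ by Lemma \ref{lem:characters}(3). A prime factor of the order of $\chi_\Omega$ therefore divides $m$ and $q-1$, and is at most $|\Omega|\leq\min\{g,n/m\}$. This contradicts the hypothesis.
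\qed

\section{Application to the Rank Generating Function}

We now decide which of the enumerators in Theorem \ref{thm:main} depend only on $R_{P_\cC}$, as the one in (\ref{eq:shiromoto}) does. The specialization $R_{P_\cC}(X_1,1,X_3,0)$ shows that $R_{P_\cC}$ carries the same information as the multiset of pairs $(\dim J,B_\cC(J))$, $J\leq E$. For a polynomial $\Pi$ in variables $z_J$, $0\neq J\leq E$, we write $\Pi(B_\cC)$ for its value at $z_J=B_\cC(J)$.

\begin{prop}\label{prop:symmetric}
Let $m\geq n+8g+2$ and $\deg\Pi\leq g$. If $\Pi(B_\cC)$ is determined by the rank generating function, then $\Pi$ is symmetric in the variables $z_J$ with $\dim J=d$, for each $d$.
\end{prop}
\pf
Take distinct subspaces $K,K'$ of dimension $d$, so that $0<d<n$. Let $\sigma$ exchange $z_K$ and $z_{K'}$, and suppose that $\Pi':=\Pi-\sigma\Pi$ is nonzero, of degree $t$. Among its monomials of degree $t$, choose $z_{J_1}\cdots z_{J_t}$ with $\sum_i|\dim J_i-d|$ minimal. This monomial contains $z_K$ or $z_{K'}$. Take an involution $\tau\in\GL(E)$ with $\tau K=K'$, and put $J_{t+i}:=\tau J_i$ for $1\leq i\leq t$ and $h:=2t\leq2g$. Then $K$ and $K'$ both occur in the list $J_1,\ldots,J_h$, and equally often.

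Let $b:=d+4g+1$ and $s:=m-b\geq n-d+4g+1$. For nonzero $x,y\in\F^h$, put $J_x:=\sum_{x_i\neq0}J_i$ and $J^y:=\bigcap_{y_j\neq0}J_j$. We claim that there are $M_i\in\cM_b$ with columns in $J_i$, and $N_i\in\cM_s$ with columns in $J_i^\perp$, such that for all nonzero $x$ and $y$:
\begin{enumerate}
\item[(a)] $\rank\bM x\geq\min\{\dim J_x,d\}$ and $\rank\bN y\geq n-\max\{\dim J^y,d\}$;
\item[(b)] $(\bM x)\T\bN y=0$ only if $J_x\subseteq J^y$.
\end{enumerate}
Choose all these matrices independently and uniformly. The columns of $\bM x$ and of $\bN y$ are then independent and uniform in $J_x$ and in $(J^y)^\perp$, respectively. For fixed $x,y$, the two parts of (a) fail with probabilities at most $q^{d-b}$ and $q^{n-d-s}$. If $J_x\not\subseteq J^y$, then with probability at least $1-q^{-s}$ some column of $\bN y$ lies outside $J_x^\perp$, and this column is orthogonal to all columns of $\bM x$ with probability $q^{-b}$. The total probability of failure is thus at most
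$$
q^h(q^{d-b}+q^{n-d-s})+q^{2h}(q^{-b}+q^{-s})\leq2q^{-2g-1}+2q^{-2}<1,
$$
which proves the claim.

Say that a subspace $X\leq E$ is {\em attached} to $J$ if there are $x\in D_X$, $y\in T_X$ and indices $i,j$ with $x_iy_j\neq0$ and $J_i=J_j=J$. By (b), $X$ is attached to at most one $J$, and in this situation $J_x=J^y=J$. We have $\col(\bM x)\subseteq X\subseteq\col(\bN y)^\perp$. Hence (a) shows that $\dim X$ lies between $\dim J$ and $d$, that $J\subseteq X$ if $\dim J\leq d$, and that $X\subseteq J$ if $\dim J\geq d$. Therefore
\begin{equation}\label{eq:closer}
X=J\qquad\mbox{or}\qquad|\dim X-d|<|\dim J-d|.
\end{equation}
In particular, only $K$ is attached to $K$, and only $K'$ to $K'$. The zero space is not attached to any $J$.

Let $\beta$ range over the block diagonal forms, that is, those with $\beta(e_i,e_j)=0$ unless $J_i=J_j$. The restriction of $\beta$ to $D_X\times T_X$ depends only on the block to which $X$ is attached, and is zero if there is none. By Lemma \ref{lem:glue},
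\begin{equation}\label{eq:BX}
B_{\cC_\beta}(X)=c_Xq^{-r_X(\beta)}=\frac{c_X}{|D_X||T_X|}\sum_{x\in D_X,\,y\in T_X}\psi(\beta(x,y)),
\end{equation}
where $c_X>0$ does not depend on $\beta$. By (b), $D_K$ is spanned by the $e_i$ with $J_i\subseteq K$, and $T_K$ by the $e_j$ with $K\subseteq J_j$. The same holds for $K'$. The list is invariant under $\tau$, so $c_K=c_{K'}$. Exchanging the blocks of $\beta$ at $K$ and $K'$ therefore exchanges $B_{\cC_\beta}(K)$ and $B_{\cC_\beta}(K')$, and changes no other value. This preserves the rank generating function. Hence $\Pi'(B_{\cC_\beta})=0$ for every block diagonal $\beta$.

Expand $\Pi'(B_{\cC_\beta})$ in characters of the additive group of block diagonal forms, and consider the coefficient of $\psi(\beta(\xi))$ for $\xi:=\sum_{i\leq t}e_ie_i\T$. By (\ref{eq:BX}), $B_{\cC_\beta}(X)$ is a nonnegative combination of characters $\psi(\beta(\eta))$, where $\eta$ is zero or is a rank one matrix in the block to which $X$ is attached. Comparing ranks in each block, we see that a monomial of degree at most $t$ can contribute only if it is $z_{X_1}\cdots z_{X_t}$ with $X_i$ attached to $J_i$ for all $i$. By (\ref{eq:closer}) and minimality, the only such monomial of $\Pi'$ is $z_{J_1}\cdots z_{J_t}$. It does contribute, since $e_i\in D_{J_i}\cap T_{J_i}$. So the coefficient is nonzero, a contradiction.
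\qed

Let $A_i^{(r)}(\cC)$ be the number of $r$-dimensional subcodes of $\cC$ whose columns span a space of dimension $i$. These numbers form the higher rank distributions of \cite{iks}.

\begin{thm}\label{thm:whitney}
Let $m\geq n+8g+2$, and let $f$ be a weight of genus $g$ on $\cM_m$. Then $W_f$ is determined by the rank generating function if and only if it is a linear combination of products
$$
A_{i_1}^{(r_1)}A_{i_2}^{(r_2)}\cdots A_{i_k}^{(r_k)}\qquad\mbox{with}\qquad r_1+\cdots+r_k\leq g.
$$
\end{thm}
\pf
Put $p_{d,r}(\cC):=\sum_{\dim J=d}B_\cC(J)^r$. Counting the $r$-dimensional subcodes of the $\cC(J)$ in two ways gives
$$
\sum_{\dim J=d}{\dim\cC(J)\brack r}_q=\sum_{i=0}^d{n-i\brack d-i}_qA_i^{(r)}(\cC).
$$
The Gaussian coefficient ${u\brack r}_q$ is a polynomial of degree $r$ in $q^u$, and the system on the right is unitriangular. So, for each $r$, the functions $p_{d,r'}$ with $r'\leq r$ span the same space as the functions $A_i^{(r')}$ with $r'\leq r$. This recovers the ``if'' part, which is due to \cite{iks}.

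Conversely, let $W_f$ be determined by the rank generating function. Since $m\geq4g+6$ and $n<2m$, Theorem \ref{thm:main} gives $W_f(\cC)=\Pi(B_\cC)$ with $\deg\Pi\leq g$. By Proposition \ref{prop:symmetric}, $\Pi$ is symmetric in the variables of each dimension. Power sums generate the symmetric polynomials over ${\mathbb C}$. Hence $W_f$ is a linear combination of products $p_{d_1,r_1}\cdots p_{d_k,r_k}$ with $r_1+\cdots+r_k\leq g$, and the theorem follows.
\qed

For example, count the pairs of codewords $(M,N)$ with $\rank M=1$, $\rank N=2$ and $\col(M)\subset\col(N)$. This enumerator satisfies (\ref{eq:greene}) with $g=2$. For $\dim J=1$ and $\dim J'=2$, the coefficient of $z_Jz_{J'}$ is $1$ if $J\subset J'$ and $0$ otherwise. By Proposition \ref{prop:symmetric}, the enumerator is not determined by the rank generating function when $n\geq3$ and $m\geq n+18$. So it cannot be obtained from the higher rank weight enumerators.

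Finally we show that $m$ must grow linearly with $g$ in both theorems.

\begin{prop}\label{prop:sharp}
Let $n=15$, $m\geq32(q^{10}+q^5+1)$ and $g=15m$. Then some enumerator of genus $g$ on $\cM_m$ is determined by the rank generating function, but satisfies no identity of the form {\rm (\ref{eq:greene})}.
\end{prop}
\pf
Every function $W$ on the codes in $\cM_m$ is an enumerator of genus $nm$. Indeed, M\"obius inversion gives $W(\cC)=\sum_{{\cal D}\leq\cC}w({\cal D})$, and we may place the value $w({\cal D})$ on one $nm$-tuple which spans ${\cal D}$.

Identify $E$ with $\F_{q^5}^3$, and put $v:=q^{10}+q^5+1$. Let $K_1,\ldots,K_v$ be the points and $L_1,\ldots,L_v$ the lines of the associated projective plane, regarded as subspaces of $E$. The incidence graph is regular, so it has a perfect matching, and we may assume that $K_i\subset L_i$. Put $r:=\lfloor m/(2v)\rfloor\geq16$, and let ${\mathbb K}$ be a subalgebra of $\Mat(r\times r,\F)$ isomorphic to $\F_{q^r}$. Choose $G_i,H_i\in\cM_r$ with column spaces $K_i$ and $L_i^\perp$. Identify $\F^{vr}$ with ${\mathbb K}^v$, and set
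$$
\bM x:=[G_1x_1|\cdots|G_vx_v],\qquad\bN y:=[H_1y_1|\cdots|H_vy_v|0],
$$
with enough zero columns to make the total width $m$. Then $D_J$ is the sum of the copies of ${\mathbb K}$ with $K_i\subseteq J$, and $T_J$ is the sum of those with $J\subseteq L_j$.

Let $\beta$ consist of $r\times r$ blocks $\beta_{ij}$, where $\beta_{ii}$ is nonsingular and $\beta_{ij}=0$ if $K_i\not\subset L_j$. The other $vq^5$ blocks may have arbitrary ranks $r_{ij}\in\{0,\ldots,r\}$. If $J$ contains no point or lies in no line, then $r_J(\beta)=0$. If $J$ is a point or a line, then $r_J(\beta)=r$. Otherwise $K_i\subsetneq J\subsetneq L_j$ for exactly one pair $(i,j)$, and $r_J(\beta)=\rank\beta_{ij}$. By Lemma \ref{lem:glue}, each $B_{\cC_\beta}(J)$ is thus a constant or a positive constant times one of the numbers $u_{ij}:=q^{-r_{ij}}$, and every $u_{ij}$ occurs.

Let $W(\cC)$ be $1$ if $\sum_JB_\cC(J)$ has the value which it takes when all $r_{ij}=0$, and $0$ otherwise. This function is determined by the rank generating function. On the grid of values of $(u_{ij})$, it is nonzero at exactly one point. A polynomial with this property has degree at least $vq^5r$ (cf.\ \cite{af}). Indeed, reduction modulo the polynomials $\prod_{k=0}^r(u_{ij}-q^{-k})$ does not raise its degree, and leaves a nonzero multiple of a product of Lagrange polynomials of degree $r$, one for each variable. An identity (\ref{eq:greene}) would give such a polynomial of degree at most $g$. This is impossible, since $vq^5r\geq32vr>30v(r+1)>15m$.
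\qed

We have not settled the following cases. First, we do not know whether the arithmetic hypothesis of Theorem \ref{thm:main} is needed when $n\geq2m$. The simplest test case has $q$ odd, $m$ even and $n=2m$: is $\sum_{M,N\in\cC}\chi(\det[M|N])$ determined by the polymatroid, where $\chi$ is the quadratic character of $\F$? Second, Theorem \ref{thm:main} covers square matrices, but our proof of Theorem \ref{thm:whitney} does not. Third, the best constant in place of $4$ in the bound $m\geq4g+6$ remains to be found.

\begin{thebibliography}{99}

\bibitem{af} N. Alon and Z. F\"uredi, Covering the cube by affine hyperplanes, {\em European J. Combin.} {\bf 14} (1993), 79--83.

\bibitem{barg} A. Barg, The matroid of supports of a linear code, {\em Appl. Algebra Engrg. Comm. Comput.} {\bf 8} (1997), 165--172.

\bibitem{britz} T. Britz, Code enumerators and Tutte polynomials, {\em IEEE Trans. Inform. Theory} {\bf 56} (2010), 4350--4358.

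\bibitem{br} T. Britz and C. G. Rutherford, Covering radii are not matroid invariants, {\em Discrete Math.} {\bf 296} (2005), 117--120.

\bibitem{delsarte} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, {\em J. Combin. Theory Ser. A} {\bf 25} (1978), 226--241.

\bibitem{dj} J. Dymara and T. Januszkiewicz, Cohomology of buildings and their automorphism groups, {\em Invent. Math.} {\bf 150} (2002), 579--627.

\bibitem{ej} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, {\em Invent. Math.} {\bf 179} (2010), 303--347.

\bibitem{fnw} M. Fannes, B. Nachtergaele and R. F. Werner, Finitely correlated states on quantum spin chains, {\em Comm. Math. Phys.} {\bf 144} (1992), 443--490.

\bibitem{gj} H. Gluesing-Luerssen and B. Jany, Polynomial invariants of $q$-matroids and rank-metric codes, arXiv:2509.21618.

\bibitem{gjlr} E. Gorla, R. Jurrius, H. H. L\'opez and A. Ravagnani, Rank-metric codes and $q$-polymatroids, {\em J. Algebraic Combin.} {\bf 52} (2020), 1--19.

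\bibitem{greene} C. Greene, Weight enumeration and the geometry of linear codes, {\em Stud. Appl. Math.} {\bf 55} (1976), 119--128.

\bibitem{iks} K. Imamura, S. Kawabuchi and K. Shiromoto, Higher rank-support weights and $(q,m)$-polymatroids, arXiv:2605.23284.

\bibitem{jp} R. Jurrius and R. Pellikaan, Defining the $q$-analogue of a matroid, {\em Electron. J. Combin.} {\bf 25} (2018), Paper 3.2.

\bibitem{moss} T. Miezaki, M. Oura, T. Sakuma and H. Shinohara, A generalization of the Tutte polynomials, arXiv:1810.04878.

\bibitem{shiromoto} K. Shiromoto, Matroids and codes with the rank metric, arXiv:1803.06041; published as Codes with the rank metric and matroids, {\em Des. Codes Cryptogr.} {\bf 87} (2019), 1765--1776.

\end{thebibliography}

\end{document}
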